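# Tracy–Widom fluctuations of the proximity gap in chaotic Andreev billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random matrix model of a chaotic quantum dot coupled to a superconductor through $N$ channels. Its excitation energies are the singular values of $H+\mathrm i\gamma P$, where $H$ is an $M\times M$ real symmetric random matrix, $P$ is a projection of rank $N$, and $M\to\infty$. Vavilov, Brouwer, Ambegaokar and Beenakker conjectured in 2001 that the lowest energy has GOE Tracy–Widom fluctuations for large $N$.

We prove this conjecture, with the predicted centering and scale. The result holds for the GOE and for real Wigner matrices, for ballistic contacts and tunnel barriers, and for each of the lowest levels. The proof rests on an exact identity for the Lorentzian ensemble: the number of levels below a given energy has the law of the number of outliers of a rank $N$ deformation of a Hua–Pickrell matrix.

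*MSC:* Primary 60B20; secondary 15B52, 81Q50.

*Keywords:* Andreev billiard, proximity gap, Tracy–Widom law, Hua–Pickrell ensemble, finite-rank deformation.

## 1. Introduction

A normal metal in contact with a superconductor loses its low-energy excitations. If the metal is a chaotic quantum dot, the system is called an *Andreev billiard*, and its spectrum has a gap whose size is set by the escape rate from the dot; see the review [2]. In zero magnetic field, the standard model [11, 25] is
$$
\mathcal H=\begin{pmatrix}H&\gamma P\\ \gamma P&-H\end{pmatrix}. \tag{1.1}
$$
Here $H$ is an $M\times M$ GOE matrix describing the isolated dot, $P$ projects onto the $N$ channels of the contact, and $\gamma>0$ is the coupling. The value $\gamma=1$ gives a ballistic contact. Energies are measured against the mean level spacing $\delta$ of $H$ at the origin, and $M$ is sent to infinity.

Melsen, Brouwer, Frahm and Beenakker [21] computed the mean-field density of states. It vanishes below an energy $E_g$, and just above $E_g$ it behaves like $\pi^{-1}\Delta_g^{-3/2}\sqrt{E-E_g}$. For a ballistic contact,
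$$
E_g\approx0.048\,N\delta,\qquad \Delta_g\approx0.068\,N^{1/3}\delta. \tag{1.2}
$$
Let $\varepsilon_1$ be the smallest nonnegative eigenvalue of $\mathcal H$. Vavilov, Brouwer, Ambegaokar and Beenakker [25] conjectured that $(E_g-\varepsilon_1)/\Delta_g$ follows the GOE Tracy–Widom law for large $N$. The evidence consists of simulations [16, 25] and supersymmetric sigma model calculations of the subgap density [18, 22]. The mean-field gap has also been derived semiclassically [17]. We know of no earlier proof of the conjecture, or of the first-order statement $\varepsilon_1/E_g\to1$.

General edge universality theorems, such as [1], do not apply to (1.1). The two diagonal blocks carry the same randomness, and the off-diagonal blocks carry none. Moreover, $E_g$ lies at distance of order $N/M$ from the origin, so the gap is invisible in the global law.

We avoid a local analysis of $\mathcal H$. A Möbius symmetry turns the small levels into outliers of a finite-rank deformation. The outlier equation is an $N\times N$ covariance matrix with weights of both signs, and the gap is determined by its upper edge. Our contributions are the following.

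- We prove the conjecture of [25] in zero magnetic field. We extend it to Wigner matrices, to barriers of any transparency, and to the $k$-th level (Theorems 3.1 and 3.2).
- For the Lorentzian ensemble we allow $N$ and $M$ to grow together (Theorem 3.4).
- We give an exact formula for the level counting function at finite $M$ and $N$ (Theorem 3.6).

Section 2 defines the model and the limiting parameters. Section 3 states the results and outlines the argument. The proofs are in the supplementary sections S.1–S.5.

## 2. Definition of the Andreev billiard model

### 2.1. The model

Fix $\gamma>0$, and let $P$ be the projection onto the first $N$ coordinates of $\mathbb R^M$. Set
$$
n=M-N,\qquad r=\frac{\gamma-1}{\gamma+1},\qquad \Gamma=1-r^2\in(0,1].
$$
The number $\Gamma$ is the transparency of the contact. The matrix $\mathcal H$ is unitarily equivalent to $\begin{pmatrix}0&\mathcal A\\ \mathcal A^*&0\end{pmatrix}$, where $\mathcal A=H+\mathrm i\gamma P$. Its eigenvalues are therefore $\pm\varepsilon_j$, where the *levels* $\varepsilon_1\le\dots\le\varepsilon_M$ are the singular values of $\mathcal A$.

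**Assumption 2.1.** One of the following holds.

- $H$ is a GOE matrix with off-diagonal variance $1/M$.
- $H$ is real symmetric, and the entries of $\sqrt M H$ on and above the diagonal are i.i.d. with a fixed law that has mean zero, variance one and all moments finite.

**Definition 2.2.** A real symmetric matrix $Y$ of size $d\le M$ has the *Hua–Pickrell law* $\mathrm{HP}(d,M)$ if its density is proportional to $\det(1+Y^2)^{-(M+1)/2}$. The law $\mathrm{HP}(M,M)$ is the *Lorentzian ensemble* [6].

In all these ensembles, $H$ has mean level spacing $\delta=\pi/M$ at the origin. Write $H$ in blocks of sizes $N$ and $n$, and define the Schur complement
$$
A=H_{22}-H_{21}(H_{11}+\mathrm i\gamma)^{-1}H_{12}. \tag{2.1}
$$
Its singular values $\widetilde\varepsilon_1\le\dots\le\widetilde\varepsilon_n$ approximate the low levels (Lemma S.4).

### 2.2. Transforms and limiting parameters

The Cauchy transform of a measure $\nu$ is $\int(z-x)^{-1}\nu(\mathrm dx)$. Put
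$$
\beta(x)=\frac{(\gamma^2-1)x}{x^2+\gamma^2},\qquad a=\max|\beta|=\frac{2|r|}{\Gamma}.
$$
Let $\mu$ be the image of the standard Cauchy law under $\beta$, and let $g$ be the Cauchy transform of $\mu$. Define
$$
e(y)=\frac{2y}{1+y^2}-g(y),\qquad y>\frac{2-\Gamma}{\Gamma}.
$$
On this half-line, $y>\max(1,a)$.

**Lemma 2.3.** *Parametrize the half-line by $y=(1+r^2p^2)/(\Gamma p)$, $0<p<1$. Then*
$$
e(y)=\frac{\Gamma p\,(1-p^2)}{(1+p^2)(1-r^2p^2)}. \tag{2.2}
$$
*The function $e$ has a unique maximizer $y_*$, and $e''(y_*)<0$. Also, $g(y)\to\infty$ as $y\downarrow a$.*

*Proof.* For $y>a$, put $b=(\gamma^2-1)/(2y)$ and $\eta=\sqrt{\gamma^2-b^2}$. Then
$$
\frac1{y-\beta(x)}=\frac1y\Big(1+\frac{2bx}{(x-b)^2+\eta^2}\Big).
$$
Integrating against the Cauchy law gives, for $0<p<1/|r|$,
$$
g(y)=\frac1y\Big(1+\frac{2b^2}{\eta(1+\gamma^2+2\eta)}\Big)=\frac{\Gamma p\,(1-r^4p^2)}{(1-r^2p^2)(1+r^4p^2)}.
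$$
This diverges as $y\downarrow a$. Since $1+y^2=(1+p^2)(1+r^4p^2)/(\Gamma p)^2$, we obtain (2.2). With $s=p^2$,
$$
\frac{\mathrm d\log e}{\mathrm d\log p}=1-\frac{2s}{1-s}-\frac{2s}{1+s}+\frac{2r^2s}{1-r^2s}.
$$
The right side has negative derivative on $(0,1)$ and runs from $1$ to $-\infty$. ∎

We define
$$
e_*=e(y_*),\qquad \sigma=\Big(\frac{|e''(y_*)|}2\Big)^{1/3},\qquad E_g=\frac{e_*N\delta}{2\pi},\qquad \Delta_g=\frac{\sigma N^{1/3}\delta}{2\pi}. \tag{2.3}
$$
The constants $e_*$ and $\sigma$ depend only on $\Gamma$.

## 3. Main results

Let $F_k$ be the limiting distribution function of $M^{2/3}(\lambda_k-2)$, where $\lambda_k$ is the $k$-th largest GOE eigenvalue. It is continuous, and $F_1$ is the GOE Tracy–Widom law.

### 3.1. Level statistics

We first send $M$ to infinity with the contact fixed.

**Theorem 3.1.** *Let $H$ satisfy Assumption 2.1 or be Lorentzian. For fixed $N$ and $k$, as $M\to\infty$,*
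$$
(2M\varepsilon_1,\dots,2M\varepsilon_k)\Rightarrow(\mathcal E_1^{(N)},\dots,\mathcal E_k^{(N)}).
$$
*The limit law depends only on $N$, $k$ and $\Gamma$.*

The next theorem is our main result.

**Theorem 3.2.** *For every $\Gamma\in(0,1]$, $k\ge1$ and $x\in\mathbb R$,*
$$
\lim_{N\to\infty}\mathbb P\Big(\frac{e_*N-\mathcal E_k^{(N)}}{\sigma N^{1/3}}\le x\Big)=F_k(x).
$$
*Consequently, under Assumption 2.1,*
$$
\lim_{N\to\infty}\limsup_{M\to\infty}\Big|\mathbb P\Big(\frac{E_g-\varepsilon_k}{\Delta_g}\le x\Big)-F_k(x)\Big|=0.
$$

**Example 3.3 (Ballistic and weak contacts).** For $\Gamma=1$ we have $g(y)=1/y$. With $\varphi=(\sqrt5-1)/2$,
$$
y_*=\varphi^{-3/2},\qquad e_*=\varphi^{5/2},\qquad \sigma^3=\tfrac{\sqrt5}{2}\varphi^{11/2}.
$$
These give the constants in (1.2), so the case $k=1$ is the conjecture of [25]. As $\Gamma\to0$, (2.2) gives $e_*/\Gamma\to1/2$, and $E_g$ is asymptotic to $N\Gamma\delta/(4\pi)$.

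For the Lorentzian ensemble the two limits can be taken together.

**Theorem 3.4.** *Let $H$ be Lorentzian, and suppose that $N\to\infty$ and $M/N^{7/3}\to\infty$. Then $\mathbb P((E_g-\varepsilon_k)/\Delta_g\le x)\to F_k(x)$ for all fixed $k$ and $x$.*

**Remark 3.5.** For Wigner matrices we send $M\to\infty$ first, which is the regime of the constants in [25]. Theorems 3.2 and 3.4 concern one level at a time. The paper [25] also predicts a crossover to the GUE edge in a magnetic field, which we do not treat.

### 3.2. An exact formula

Write $n_+(\cdot)$ for the number of positive eigenvalues of a symmetric matrix. Let the following four matrices be independent:

- $Y\sim\mathrm{HP}(n,M)$;
- $B=\beta(h)$, where $h$ is an $N\times N$ Lorentzian matrix;
- $X=(\mathbf x_1,\dots,\mathbf x_n)$, an $N\times n$ matrix of i.i.d. standard Gaussians;
- $W$, an $N\times N$ standard Wishart matrix with $2N+1$ degrees of freedom.

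Set $S=W+XX^\top$.

**Theorem 3.6.** *Let $H$ be Lorentzian, with $M>N$. For $E>0$ and $\tau=(1-E^2)/(2E)$,*
$$
\#\{j:\widetilde\varepsilon_j<E\}\overset d=n_+\big(Y+X^\top S^{-1/2}(\tau+B)S^{-1/2}X-\tau\big). \tag{3.1}
$$

**Remark 3.7.** Brouwer, Frahm and Beenakker [7] used the invariance of the circular ensemble to find the law of the inverse delay times, which is that of the eigenvalues of $W$ up to scale. Theorem 3.6 uses the same symmetry for two energies at a finite distance. A related one-channel link between circular and Hua–Pickrell ensembles is due to Valkó and Virág [24].

### 3.3. Strategy for the proof

For Lorentzian $H$, the law of $A$ is invariant under the real Möbius maps that fix $\mathrm i$. We choose the map that sends $-E$ to infinity. It turns the quadratic condition $AA^*>E^2$ into a linear condition on the real part of the image. A change of variables then gives (3.1).

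The right side of (3.1) counts outliers. By the counting form of the master equation for finite-rank deformations (compare [3, 8]), it equals the number of positive eigenvalues of an $N\times N$ matrix. Up to a negligible error, that matrix is
$$
K=B+\frac1N\sum_{i=1}^n\frac{v_i}{1-\alpha v_i}\mathbf x_i\mathbf x_i^\top-\frac{W}{N\alpha}. \tag{3.2}
$$
Here the $v_i$ are the eigenvalues of $(N/M)Y$, and $\alpha=M/(N\tau)$.

The theorem of Fan and Johnstone [10] on signed weights does not cover (3.2), because $n/N$ is unbounded and $B$ is present. We instead condition on all but a macroscopic set of positive terms. This leaves a separable covariance matrix, to which a theorem of Ding and Yang [9] applies. Finally, bulk universality transfers the result to Wigner matrices.

---

# Supplementary material

## S.1. Basic tools

The letters $c,C$ denote positive constants that do not depend on $M$ or $N$. The $\mathbf x_i$ are always independent standard Gaussian vectors in $\mathbb R^N$. Some statements below assume deterministic data. We apply them to independent random data by conditioning and passing to almost surely convergent subsequences.

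**Lemma S.1** ([6, 15, 19]). *If $H$ is Lorentzian, then $U=(H-\mathrm i)(H+\mathrm i)^{-1}$ is a COE matrix. In particular, $VUV^\top\overset d=U$ for every unitary $V$. The traces $\operatorname{Tr}U^j$, $j\ge1$, are centered and uncorrelated, with $\mathbb E|\operatorname{Tr}U^j|^2\le2j$. The eigenvalue process of $MH$ converges in law to the $\mathrm{Sine}_1$ process of intensity $1/\pi$.*

**Lemma S.2.** *Under Assumption 2.1, the following hold.*

1. *The eigenvalue process of $MH$ has the same limit as in Lemma S.1* [4, 19].
2. *For large fixed $L$, $\limsup_M\mathbb E|\operatorname{Tr}(MH-\mathrm iL)^{-1}-\mathrm i|\le C/L$* [5, 13].
3. *The largest absolute entry of the normalized eigenvectors of $H$ tends to zero in probability* [14].

Part 2 also holds for Lorentzian $H$. Indeed, with $\eta=L/M$ and $\varrho=(1-\eta)/(1+\eta)$,
$$
(H-\mathrm i\eta)^{-1}=\frac{\mathrm i}{1+\eta}\,\frac{1-U^{-1}}{1+\varrho U^{-1}}.
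$$
By Lemma S.1, the normalized trace has mean $\mathrm i/(1+\eta)$ and variance at most $8M^{-2}\sum_jj\varrho^{2j-2}\le C/L^2$.

We call a sequence of finite real arrays *regular* if there are a probability measure $\nu$ and a compact set $J$ such that:

- the empirical measures converge weakly to $\nu$;
- all points lie within $o(1)$ of $J$;
- $\int(x-x')^{-2}\nu(\mathrm dx')=\infty$ for every $x\in J$.

**Theorem S.3** (Ding and Yang [9, Sections II and III]). *Let $m\asymp N$. Suppose that the eigenvalues of the deterministic symmetric $N\times N$ matrix $\Sigma$ and the numbers $t_1,\dots,t_m$ form two regular arrays in a fixed compact subset of $(0,\infty)$. Put*
$$
Q=\frac1N\sum_{j=1}^mt_j\Sigma^{-1/2}\mathbf x_j\mathbf x_j^\top\Sigma^{-1/2},\qquad R(w)=\frac1N\sum_{j=1}^m\frac{t_j}{1-t_jw}.
$$
*Let $w(z)$ be the Cauchy transform that solves the Dyson equation*
$$
w=N^{-1}\operatorname{Tr}(z\Sigma-R(w))^{-1}. \tag{S.1}
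$$
*Then $(1+wR(w))/z$ is the Cauchy transform of a probability measure with the same support as the measure of $w$. Near its upper edge $z_+$, this probability measure has density asymptotic to $\pi^{-1}\varpi\sqrt{z_+-z}$. For fixed $k$,*
$$
\mathbb P\big((\varpi N)^{2/3}(\lambda_k(Q)-z_+)\le x\big)\to F_k(x).
$$

This is the Gaussian case of [9] with a product variance profile, transposed if necessary. The hypothesis there is that, for each of the two arrays $(a_i)_{i\le d}$ of variance factors,
$$
\min_i\frac1d\sum_{l}\frac1{\epsilon+|a_i-a_l|^2}\longrightarrow\infty\quad\text{as }\epsilon\downarrow0,\text{ uniformly in }N.
$$
Regularity is preserved under $x\mapsto1/x$ and implies this hypothesis. Dini's theorem handles large $N$, and the term $l=i$ handles any finite set of $N$.

**Lemma S.4.** *If $A$ is invertible, then for $1\le j\le n$,*
$$
|\varepsilon_j^{-1}-\widetilde\varepsilon_j^{-1}|\le2(\gamma\widetilde\varepsilon_1)^{-1/2}+4/\gamma.
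$$

*Proof.* The matrix $A^{-1}$ is the lower right block of $\mathcal A^{-1}$. If $\|\mathcal A\mathbf u\|=1$, then
$$
\gamma\|P\mathbf u\|^2=\operatorname{Im}\mathbf u^*\mathcal A\mathbf u\le\|\mathbf u\|\le\varepsilon_1^{-1}.
$$
Since $\mathcal A^\top=\mathcal A$, both $\|P\mathcal A^{-1}\|$ and $\|\mathcal A^{-1}P\|$ are at most $(\gamma\varepsilon_1)^{-1/2}$. Weyl's inequality gives $|\varepsilon_j^{-1}-\widetilde\varepsilon_j^{-1}|\le2(\gamma\varepsilon_1)^{-1/2}$. The case $j=1$ implies $\varepsilon_1^{-1/2}\le\widetilde\varepsilon_1^{-1/2}+2\gamma^{-1/2}$, and the claim follows. ∎

## S.2. The exact formula

*Proof of Theorem 3.6.*

**Step 1: Rotation.** The matrix $(A+\mathrm i)^{-1}$ is the lower right block of $(H+\mathrm i+\mathrm i(\gamma-1)P)^{-1}$. Since $(H+\mathrm i)^{-1}=(1-U)/(2\mathrm i)$, the Woodbury identity gives
$$
(A-\mathrm i)(A+\mathrm i)^{-1}=U_{22}+rU_{21}(1-rU_{11})^{-1}U_{12}.
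$$
Replacing $U$ by $VUV^\top$, with $V=\operatorname{diag}(I_N,\mathrm e^{\mathrm i\phi/2}I_n)$, multiplies this Cayley transform by $\mathrm e^{\mathrm i\phi}$. Its law is therefore invariant under multiplication by phases.

Almost surely $A+E$ is invertible. Let $A'=(EA-1)(A+E)^{-1}$. The Cayley transform of $A'$ is $(E-\mathrm i)/(E+\mathrm i)$ times that of $A$, so $A'\overset d=A$. From $A'=E-(1+E^2)(A+E)^{-1}$ we get
$$
\operatorname{Re}A'+\tau=\frac{1+E^2}{2E}\,(A+E)^{-1}(AA^*-E^2)(A^*+E)^{-1}.
$$
By Sylvester's law of inertia, $\#\{\widetilde\varepsilon_j<E\}=n_+(-\operatorname{Re}A'-\tau)$. The symmetry $H\mapsto-H$ sends $A$ to $-\overline A$. Hence
$$
\#\{\widetilde\varepsilon_j<E\}\overset d=n_+(\operatorname{Re}A-\tau). \tag{S.2}
$$

**Step 2: Change of variables.** Define
$$
h=H_{11},\quad b=H_{21}(1+h^2)^{-1/2},\quad D=1+bb^\top,\quad Y=D^{-1/2}(H_{22}-bhb^\top)D^{-1/2}.
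$$
The Schur complement formula gives
$$
\det(H+\mathrm i)=\det(h+\mathrm i)\,\det D\,\det(Y+\mathrm i).
$$
The Jacobian of $(h,b,Y)\mapsto H$ is $\det(1+h^2)^{n/2}(\det D)^{(n+1)/2}$. Thus the joint density of $(h,b,Y)$ is proportional to
$$
\det(1+h^2)^{-\frac{N+1}2}\;\det(1+b^\top b)^{-\frac{n+2N+1}2}\;\det(1+Y^2)^{-\frac{M+1}2}.
$$
The three matrices are independent, $h$ is Lorentzian, and $Y\sim\mathrm{HP}(n,M)$.

We may take $b=X^\top W^{-1/2}$. Indeed, the density of this matrix is proportional to
$$
\int_{W>0}(\det W)^{(n+N)/2}\,\mathrm e^{-\operatorname{Tr}W(1+b^\top b)/2}\,\mathrm dW\ \propto\ \det(1+b^\top b)^{-\frac{n+2N+1}2}.
$$

**Step 3: The deformation.** In these variables,
$$
A=D^{1/2}YD^{1/2}+b\,\frac{\mathrm i\gamma h-1}{h+\mathrm i\gamma}\,b^\top,\qquad \operatorname{Re}A=D^{1/2}YD^{1/2}+bBb^\top.
$$
Put $\hat b=D^{-1/2}b=b(1+b^\top b)^{-1/2}$. Then $D^{-1}=1-\hat b\hat b^\top$, so
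$$
D^{-1/2}(\operatorname{Re}A-\tau)D^{-1/2}=Y+\hat b(\tau+B)\hat b^\top-\tau.
$$
Since $1+b^\top b=W^{-1/2}SW^{-1/2}$, we have $\hat b=X^\top S^{-1/2}O$, where $O$ is the orthogonal polar factor of $S^{1/2}W^{-1/2}$. Conditionally on $(X,W,Y)$, the matrix $OBO^\top$ has the law of $B$. Together with (S.2), this proves (3.1). ∎

## S.3. Hua–Pickrell eigenvalues

This section controls the random data in (3.2). Define
$$
f_N(z)=\frac1N\sum_{i=1}^n\frac{v_i}{1-zv_i},\qquad f(z)=\frac{1-\sqrt{1-z^2}}z,\qquad g_N(y)=\frac1N\operatorname{Tr}(y-B)^{-1}.
$$

**Proposition S.5.** *Let $N\to\infty$ with $M\ge N^2$. Then $\max_i|v_i|\le1+o_{\mathbb P}(1)$, and*
$$
f_N-f=O_{\mathbb P}(N^{-1}),\qquad g_N-g=O_{\mathbb P}(N^{-1}),
$$
*uniformly on compact subsets of $\{|z|<1\}$ and of $\mathbb C\setminus[-a,a]$, respectively.*

*Proof.* The function $(y-\beta(x))^{-1}$ is real analytic in the angle of $(x-\mathrm i)/(x+\mathrm i)$. Its Fourier coefficients decay exponentially, locally uniformly in $y\notin[-a,a]$. The estimate on $g_N$ follows from Lemma S.1 applied to $h$. We turn to the $v_i$.

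**Step 1: Loop equations.** Put $\kappa=N/M\le1/N$ and $m_j=N^{-1}\sum_iv_i^j$. Thus $m_0=(1-\kappa)/\kappa$ is a constant. The density of $(v_i)$ is proportional to
$$
\prod_{i<j}|v_i-v_j|\prod_i(\kappa^2+v_i^2)^{-(M+1)/2}.
$$
It is bounded by a multiple of $\prod_i(\kappa^2+v_i^2)^{-(N+2)/2}$.

Let $L$ be the largest even integer not exceeding $\sqrt N$. Give $m_j$ degree $j$. Let $F$ be a polynomial in $m_1,m_2,\dots$, and let $k\ge1$ satisfy $k+\deg F\le L$. We integrate by parts along
$$
\mathcal D_k=\sum_i(\kappa^2+v_i^2)v_i^{k-1}\partial_{v_i},\qquad \mathcal D_km_j=j(m_{k+j}+\kappa^2m_{k+j-2}).
$$
The decay of the density excludes boundary terms, and we obtain
$$
\mathbb E[F(q_k-d_k)]=N^{-2}\,\mathbb E[\mathcal D_kF]. \tag{S.3}
$$
Here $d_1=0$, and
$$
\begin{aligned}
q_k&=m_k-\frac12\sum_{j=1}^{k-1}m_jm_{k-j}-\frac12\mathbf 1_{k=2},\\
d_k&=\frac{\kappa^2}2\sum_{j=0}^{k-2}m_jm_{k-2-j}-\frac12\mathbf 1_{k=2}+\frac{k-1}{2N}(m_k+\kappa^2m_{k-2}),\qquad k\ge2.
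\end{aligned}
$$

**Step 2: Moment bounds.** Fix $R>1$ and put $\theta=R^{-1/2}$. Define numbers $b_k$ by
$$
\sum_{k\ge1}b_kz^k=\theta\,\mathsf c(z),\qquad \mathsf c(z)=1-\sqrt{(1-Rz)(1+z)}.
$$
The identity $2\mathsf c=\mathsf c^2+(R-1)z+Rz^2$ shows that $b_k>0$ and that
$$
\frac12\sum_{j=1}^{k-1}b_jb_{k-j}+\frac12\mathbf 1_{k=2}\le\theta b_k.
$$
The dominant singularity is a square root at $1/R$, so $b_k\asymp R^kk^{-3/2}$.

For a polynomial $F$, let $|F|_b$ be its value at $m_j=b_j$ after each coefficient is replaced by its absolute value. Then
$$
|m_k-q_k|_b\le\theta b_k,\qquad |d_k|_b\le\frac{Ck}Nb_k,\qquad |\mathcal D_kF|_b\le Ck^{3/2}b_k(\deg F)|F|_b.
$$
Let $\Theta$ be the maximum of $|\mathbb EF|/|F|_b$ over monomials of degree at most $L$, including $F=1$. For a nonconstant monomial $m_kF$, equation (S.3) gives
$$
|\mathbb E[m_kF]|\le\big(\theta+CL/N+CL^{5/2}/N^2\big)\,\Theta\,|m_kF|_b.
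$$
For large $N$ the first factor is less than one. Hence the maximum is attained at $F=1$, and $\Theta=1$. In particular,
$$
\mathbb P(\max|v_i|>R^2)\le Nb_LR^{-2L}\to0.
$$
Since $R>1$ is arbitrary, the first assertion follows.

**Step 3: The transform.** Take $F=q_k$ in (S.3), where $2k\le L$. Step 2 gives
$$
\|d_k\|_2\le Ckb_k/N,\qquad |\mathbb E\mathcal D_kq_k|\le Ck^{5/2}b_k^2.
$$
By Cauchy–Schwarz, $\|q_k\|_2\le Ck^2R^k/N$.

Fix $\rho<1$, and choose $R$ with $\rho R^2<1$. With probability tending to one, $\max|v_i|\le R^2$ and $|m_1|+m_2\le N$. On this event $|m_k|\le NR^{2k}$ for all $k\ge1$. The terms $k>L/2$ in $\sum_k|q_k|\rho^k$ then contribute $O(\mathrm e^{-c\sqrt N})$. Therefore, uniformly for $|z|\le\rho$,
$$
(1-zf_N(z))^2-(1-z^2)=-2\sum_{k\ge1}q_kz^k=O_{\mathbb P}(N^{-1}).
$$
The value at $z=0$ selects the branch of the square root. The maximum principle allows division by $z$, which gives the estimate on $f_N$. ∎

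## S.4. Covariance matrices with signed weights

### S.4.1. Estimates outside the spectrum

In this subsection, $B$ is any deterministic symmetric matrix, and $g_N(y)=N^{-1}\operatorname{Tr}(y-B)^{-1}$. Let $(t_i)$ be a finite family of real numbers, of any length. Assume that
$$
\|B\|+\max_i|t_i|+\frac1N\Big|\sum_it_i\Big|+\frac1N\sum_it_i^2\le C.
$$
Put $K=B+N^{-1}\sum_it_i\mathbf x_i\mathbf x_i^\top$, and define
$$
\mathfrak m_N(z)=\frac1N\operatorname{Tr}(z-K)^{-1},\qquad R_N(w)=\frac1N\sum_i\frac{t_i}{1-t_iw},\qquad \zeta_N(y)=y+R_N(g_N(y)).
$$

**Lemma S.6.** *Fix $y_0$ such that $y_0\ge\lambda_1(B)+c$ and $g_N(y_0)\max_it_i\le1-c$. Fix $\eta>0$.*

*(a) We have $\mathbb P(\lambda_1(K)>\zeta_N(y_0)+\eta)\le C\mathrm e^{-c_\eta N}$.*

*(b) If also $\zeta_N'\ge c$ on $[y_0,\infty)$, then for every fixed $y_1>y_0+\eta$,*
$$
\sup_{y_0+\eta\le y\le y_1}|\mathfrak m_N(\zeta_N(y))-g_N(y)|=O_{\mathbb P}(N^{-3/4}).
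$$

*Proof.* (a) Discard the zero weights. Let $X$ have columns $\mathbf x_i$, and split a vector $\mathbf s=(s_i)$ into $\mathbf s_+$ and $\mathbf s_-$ according to the sign of $t_i$. Then
$$
\lambda_1(K)=\max_{\|\mathbf u\|=1,\ \mathbf s_+}\ \min_{\mathbf s_-}\Big\{\mathbf u^\top B\mathbf u+\frac2{\sqrt N}\mathbf u^\top X\mathbf s-\sum_i\frac{s_i^2}{t_i}\Big\}.
$$
With independent standard Gaussians $\xi,\mathbf g,\mathbf h$, compare the processes
$$
\mathbf u^\top X\mathbf s+\|\mathbf s\|\xi\qquad\text{and}\qquad \mathbf h\cdot\mathbf s+\|\mathbf s\|\,\mathbf g\cdot\mathbf u.
$$
The first covariance minus the second equals
$$
(1-\mathbf u\cdot\mathbf u')(\|\mathbf s\|\|\mathbf s'\|-\mathbf s\cdot\mathbf s').
$$
This is nonnegative, and it vanishes when $\mathbf u=\mathbf u'$. By Gordon's inequality [12], the upper tail of the max–min for the first process is at most that for the second. Restricting to $\xi\ge0$ removes the extra term at the cost of a factor two. We apply this with $|s_i|\le L$, and let $L\to\infty$ after the next estimate.

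Take $w=g_N(y_0)+\eta'$ with $\eta'$ small. Outside an exponentially small event, $N^{-1}\mathbf g^\top(y_0-B)^{-1}\mathbf g\le w$. Completing the square then gives
$$
\mathbf u^\top B\mathbf u+2N^{-1/2}\|\mathbf s\|\,\mathbf g\cdot\mathbf u\le y_0+w\|\mathbf s\|^2.
$$
The remaining problem separates over $i$, and its value is
$$
y_0+\frac1N\sum_i\frac{t_ih_i^2}{1-t_iw}.
$$
By Bernstein's inequality, this exceeds $y_0+R_N(w)+\eta'$ with exponentially small probability. The derivative $R_N'$ is bounded on $[0,w]$, so (a) follows.

(b) We use Gaussian integration by parts and the Poincaré inequality, as in [23]. Put $z_1=\zeta_N(y_0+\eta)\ge\zeta_N(y_0)+c\eta$. By (a), the event $\Xi=\{\lambda_1(K)\le z_1-c\eta/2\}$ fails with exponentially small probability.

Choose a smooth positive function $\chi$, bounded together with its derivative, such that $\chi(s)=1/s$ for $s\ge c\eta/2$. Let $z_2$ be a large constant. For $z\in[z_1,z_2]$, set
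$$
G=\chi(z-K),\qquad \mathfrak m=N^{-1}\operatorname{Tr}G,\qquad \bar{\mathfrak m}=\mathbb E\mathfrak m,\qquad \omega=z-R_N(\bar{\mathfrak m}).
$$
On $\Xi$, the matrix $G$ is the resolvent $(z-K)^{-1}$. The Poincaré inequality gives
$$
\operatorname{Var}\mathfrak m\le CN^{-3}\sum_it_i^2\le CN^{-2}.
$$

Suppose for the moment that
$$
\bar{\mathfrak m}\le g_N(y_0)\quad\text{and}\quad\omega\ge y_0. \tag{S.4}
$$
Put $T=(\omega-B)^{-1}$, $Z_i=N^{-1}\mathbf x_i^\top GT\mathbf x_i$ and $\vartheta=N^{-1}\mathbb E\operatorname{Tr}GT$. Integration by parts in $\mathbf x_i$ gives
$$
\mathbb EZ_i=\vartheta+t_iN^{-2}\,\mathbb E\big[\mathbf x_i^\top\widehat GT\mathbf x_i\big].
$$
Here $\|\widehat G\|\le CN$, by the divided-difference formula for the derivative of a matrix function. On $\Xi$ we have $\widehat G=(\operatorname{Tr}G)G+G^2$. Using the variance bound, we get
$$
(1-t_i\bar{\mathfrak m})\,\mathbb EZ_i=\vartheta+O(|t_i|/N),\qquad\text{hence}\qquad \frac1N\sum_it_i\,\mathbb EZ_i=R_N(\bar{\mathfrak m})\vartheta+O(N^{-1}).
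$$

On $\Xi$ we have $T(z-K)G=T$. Take normalized traces and expectations, and use $T(z-B)=1+R_N(\bar{\mathfrak m})T$. The contribution of $\Xi^c$ is negligible because $\mathbb E\operatorname{Tr}K^2\le CN$. We obtain
$$
\bar{\mathfrak m}=g_N(\omega)+O(N^{-1}),\qquad\text{hence}\qquad z=\zeta_N(\omega)+O(N^{-1}). \tag{S.5}
$$

Since $\zeta_N'\ge c$, it follows that $\omega\ge y_0+\eta-O(N^{-1})$. Both inequalities in (S.4) are then strict. They hold at $z=z_2$ if $z_2$ is large enough, so by continuity they hold on all of $[z_1,z_2]$.

Let $d(y)=\mathfrak m(\zeta_N(y))-g_N(y)$. By (S.5) and the variance bound, $\mathbb E\|d\|_{L^2}^2\le CN^{-2}$ on $[y_0+\eta,y_1]$. On $\Xi$, the function $d$ and its first two derivatives are bounded. The interpolation inequality $\|d\|_\infty\le C\|d\|_{L^2}^{3/4}\|d\|_{H^2}^{1/4}$ finishes the proof. ∎

### S.4.2. Edge statistics

We return to the matrix (3.2). Put $\varsigma=\sigma/|g'(y_*)|$.

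**Proposition S.7.** *Let $(v_i)$ and $B$ be deterministic, with $\max|v_i|\le1+o(1)$ and $\|B\|\le a$. Suppose that $f_N-f$ and $g_N-g$ are $o(N^{-2/3})$, locally uniformly on the domains in Proposition S.5. Let*
$$
\alpha=e_*-\sigma xN^{-2/3}+o(N^{-2/3}).
$$
*Then, for fixed $k$ and $x'$,*
$$
\mathbb P\big(\lambda_k(K)\le\varsigma x'N^{-2/3}\big)\to F_k(x+x').
$$

*Proof.* **Step 1: The deterministic edge.** The weights of $K$ are $t_i=v_i/(1-\alpha v_i)$, together with $2N+1$ copies of $-1/\alpha$. Hence
$$
R_N(w)=f_N(\alpha+w)-\frac{2+N^{-1}}{\alpha+w}.
$$
Let
$$
\psi(u)=\frac2u-f(u)=\frac{1+\sqrt{1-u^2}}u.
$$
This is the inverse of $y\mapsto2y/(1+y^2)$ on $(1,\infty)$, so $y=\psi(e(y)+g(y))$. Put $w_*=g(y_*)$, and note that $0<e_*+w_*<1$. Uniformly for $y$ near $y_*$,
$$
\zeta_N(y)=\zeta(y,\alpha)+o(N^{-2/3}),\qquad \zeta(y,\alpha):=\psi(e(y)+g(y))-\psi(\alpha+g(y)).
$$
Since $e'(y_*)=0$, we have $\psi'(e_*+w_*)g'(y_*)=1$. At $(y_*,e_*)$, therefore,
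$$
\zeta=\partial_y\zeta=0,\qquad \partial_\alpha\zeta=\frac1{|g'(y_*)|},\qquad \partial_y^2\zeta=\frac{2\sigma^3}{|g'(y_*)|}. \tag{S.6}
$$
Minimizing over a small fixed neighborhood of $y_*$, we obtain
$$
\min_y\zeta_N(y)=-\varsigma xN^{-2/3}+o(N^{-2/3}). \tag{S.7}
$$

**Step 2: Splitting the weights.** The Taylor coefficients of $f_N$ converge to those of $f$. Hence $N^{-1}\sum v_i\to0$, and
$$
\frac1N\sum_iv_i^2\delta_{v_i}\Rightarrow\frac1\pi\sqrt{1-v^2}\,\mathbf 1_{|v|\le1}\,\mathrm dv.
$$
Let $I=\{i:v_i\ge1/2\}$. Then $|I|\asymp N$, and the positive weights $(t_i)_{i\in I}$ form a regular array.

Write $K=K_0+K_1$, where $K_1=N^{-1}\sum_{i\in I}t_i\mathbf x_i\mathbf x_i^\top$. Split $R_N=R_{0,N}+R_{1,N}$ accordingly, and denote the limits by $R_0$ and $R_1$. Then
$$
R_0(w)=R_0(0)+\int\frac{t^2w}{1-tw}\,\Pi(\mathrm dt).
$$
The measure $\Pi$ is the sum of two parts:

- the atom $2\delta_{t_-}$, where $t_-=-1/e_*$;
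- the image of $\pi^{-1}v^{-2}\sqrt{1-v^2}\,\mathrm dv$ on $[-1,1/2]$ under $v\mapsto v/(1-e_*v)$.

It is supported in $[t_-,t_+]$, where $t_+=1/(2-e_*)$.

For real $|y|>a$, put $F(y)=1/g(y)$ and
$$
\theta(y)=\int\frac{\mu(\mathrm ds)}{(y-s)^2}\int\frac{t^2\,\Pi(\mathrm dt)}{(1-tg(y))^2}=F'(y)\int\frac{t^2\,\Pi(\mathrm dt)}{(F(y)-t)^2}.
$$
The function $F$ is odd. By Lemma 2.3, it maps $(a,\infty)$ increasingly onto $(0,\infty)$. By Cauchy–Schwarz, $F'\ge1$, and $F'$ is nonincreasing in $|y|$. Consequently:

- $\theta=\infty$ when $0<F\le t_+$, because $\Pi$ has positive density there;
- $\theta\ge2$ when $t_-\le F<0$, because of the atom;
- on each of the two remaining half-lines, $\theta$ decreases strictly from $\infty$ to $0$ as $|y|$ increases.

Thus $\{\theta<1\}=(-\infty,y_-)\cup(y_+,\infty)$ for some $y_-<0<y_+$. On this set, $\zeta_0(y):=y+R_0(g(y))$ has derivative $1-\theta>0$. Put $\ell_\pm=\zeta_0(y_\pm)$.

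Apply Lemma S.6(a) to $K_0$ and to $-K_0$. It shows that the spectrum of $K_0$ lies within $o_{\mathbb P}(1)$ of $[\ell_-,\ell_+]$. By Lemma S.6(b), the empirical spectral measure of $K_0$ converges in probability to a measure $\mu_0$. The Cauchy transform $\mathfrak m_0$ of $\mu_0$ satisfies
$$
\mathfrak m_0(\zeta_0(y))=g(y),\qquad y>y_+. \tag{S.8}
$$
By (S.6), $\zeta_0'(y_*)=-R_1'(w_*)g'(y_*)>0$. Also $F(y_*)>1/(1-e_*)>t_+$. Hence
$$
y_*>y_+,\qquad \ell_+<\zeta_0(y_*)=-R_1(w_*)<0. \tag{S.9}
$$

**Step 3: The spectrum of $K_0$ is regular.** We use a subordination argument of the kind introduced by Biane [20]. For $z=u+\mathrm i\eta$ with $\eta>0$, put $\omega=z-R_0(\mathfrak m_0(z))$. Then $\operatorname{Im}\omega\ge\eta$. By (S.8) and analytic continuation, $\mathfrak m_0(z)=g(\omega)$. Taking imaginary parts of these two relations gives
$$
\int\frac{\mu_0(\mathrm ds)}{|z-s|^2}=\frac{J_1}{1-J_1J_2},\qquad J_1=\int\frac{\mu(\mathrm ds)}{|\omega-s|^2},\qquad J_2=\int\frac{t^2\,\Pi(\mathrm dt)}{|1-t\mathfrak m_0|^2}.
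$$

Suppose that $\int(u-s)^{-2}\mu_0(\mathrm ds)=C_0<\infty$, and let $\eta\downarrow0$. Then $J_1\le C_0$ and $J_1J_2\le1-J_1/C_0$.

The quantity $\omega$ stays bounded. Otherwise $\mathfrak m_0=g(\omega)$ would tend to zero along a subsequence, and $z-R_0(\mathfrak m_0)$ would be bounded there. Hence $J_1\ge c$, and $\operatorname{Im}\omega=|\operatorname{Im}\mathfrak m_0|/J_1\to0$.

Let $y\in\mathbb R$ be a limit point of $\omega$. Fatou's lemma gives $\int(y-s)^{-2}\mu(\mathrm ds)<\infty$. This forces $|y|>a$, because $\beta$ is Lipschitz and maps $\mathbb R$ onto $[-a,a]$. A second application of Fatou's lemma gives $\theta(y)<1$. Therefore $u=\zeta_0(y)\notin[\ell_-,\ell_+]$.

So the integral diverges at every point of $[\ell_-,\ell_+]$, and the spectrum of $K_0$ is regular.

**Step 4: Reduction to a separable matrix.** Put $\xi_N=\varsigma x'N^{-2/3}$ and $\Sigma=\xi_N-K_0$, and condition on $K_0$. By (S.9) and Step 3, Theorem S.3 applies to $Q=\Sigma^{-1/2}K_1\Sigma^{-1/2}$. By the law of inertia,
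$$
\lambda_k(K)\le\xi_N\iff\lambda_k(Q)\le1. \tag{S.10}
$$
It remains to compute $z_+$ and $\varpi$.

For $0<w<1/\max_It_i$, let $\mathsf z_N(w)$ be the unique solution $z$ of (S.1) with $z\Sigma>R_{1,N}(w)$. It is real analytic and tends to infinity as $w\downarrow0$. It is also convex. Indeed, $R_{1,N}$ is convex, so the epigraph
$$
\big\{(w,z):\ z\Sigma>R_{1,N}(w),\ \ N^{-1}\operatorname{Tr}(z\Sigma-R_{1,N}(w))^{-1}\le w\big\}
$$
is a convex set.

Suppose that $\mathsf z_N$ has a nondegenerate minimum at $\hat w$. Its inverse on $(0,\hat w)$ agrees with $w(z)$ for large $z$. This inverse continues $w(z)$ analytically down to $\mathsf z_N(\hat w)$, where it has a square-root singularity. The Cauchy transform of a positive measure cannot be continued across the top of its support. Expanding $(1+wR_{1,N}(w))/z$ at the singularity, we find
$$
z_+=\mathsf z_N(\hat w),\qquad \varpi=\frac{(wR_{1,N})'(\hat w)}{z_+}\sqrt{\frac2{\mathsf z_N''(\hat w)}}. \tag{S.11}
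$$

**Step 5: The edge parameters.** Let $\Lambda_N$ be the inverse of $z\mapsto N^{-1}\operatorname{Tr}(z-K_0)^{-1}$ to the right of the spectrum. Near $(z,w)=(1,w_*)$, equation (S.1) reads
$$
\Phi_N(z,w):=z\big(\Lambda_N(zw)-\xi_N\big)+R_{1,N}(w)=0.
$$
By (S.8) and (S.9), $\Phi_N$ converges in a complex neighborhood of this point to
$$
\Phi(z,w)=z\Lambda(zw)+R_1(w),\qquad\text{where }\Lambda(g(y))=\zeta_0(y).
$$
We have $\Phi(1,g(y))=\zeta(y,e_*)$. Put $\varkappa=(wR_1)'(w_*)>0$. By (S.6), at $(1,w_*)$,
$$
\Phi=\partial_w\Phi=0,\qquad \partial_w^2\Phi=2\varsigma^3,\qquad \partial_z\Phi=(w\Lambda)'(w_*)=-\varkappa.
$$
By the implicit function theorem, $\mathsf z_N$ has a nondegenerate minimum at a point $\hat w\to w_*$. Moreover, $\mathsf z_N(\hat w)\to1$ and $\mathsf z_N''(\hat w)\to2\varsigma^3/\varkappa$. Hence (S.11) applies, and $\varpi^{2/3}\to\varkappa/\varsigma$.

Lemma S.6(b), applied to $K_0$, gives uniformly near $y_*$
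$$
\Phi_N(1,g_N(y))=\zeta_N(y)-\xi_N+o_{\mathbb P}(N^{-2/3}).
$$
By the mean value theorem, $\Phi_N(1,w)=(\varkappa+o(1))(\mathsf z_N(w)-1)$ whenever $w\to w_*$. The local minimizers of $\Phi_N(1,\cdot)$ and $\mathsf z_N$ both tend to $w_*$. Together with (S.7), this gives
$$
z_+-1=-\frac\varsigma\varkappa(x+x')N^{-2/3}+o_{\mathbb P}(N^{-2/3}).
$$
Thus $(\varpi N)^{2/3}(1-z_+)\to x+x'$. Theorem S.3 and (S.10) complete the proof. ∎

## S.5. Proofs of the limit theorems

*Proof of Theorem 3.4.* Apply Theorem 3.6 with $E=E_g-x\Delta_g$. Then
$$
\alpha=\frac M{N\tau}=\frac{2ME}{N(1-E^2)}=e_*-\sigma xN^{-2/3}+o(N^{-2/3}).
$$
Since $e_*<1$, Proposition S.5 gives $Y<\tau$ with probability tending to one. Also $\tau+B>0$ for large $N$.

For positive definite $D_1,D_2$ and any matrix $V$,
$$
n_+(VD_2V^\top-D_1)=n_+(V^\top D_1^{-1}V-D_2^{-1}),
$$
since both sides count the singular values of $D_1^{-1/2}VD_2^{1/2}$ that exceed one. Hence the right side of (3.1) equals $n_+(\widetilde K)$, where
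$$
\begin{aligned}
\widetilde K&=\frac{\tau^2}M\Big[X(\tau-Y)^{-1}X^\top-S^{1/2}(\tau+B)^{-1}S^{1/2}\Big]\\
&=\frac\tau M\Big[X\frac Y{\tau-Y}X^\top-W\Big]+\Big(\frac SM\Big)^{1/2}\frac B{1+B/\tau}\Big(\frac SM\Big)^{1/2}.
\end{aligned}
$$

By rotation invariance of $X$, we may take $Y$ diagonal. The matrix $S$ is Wishart with $M+N+1$ degrees of freedom, so $\|S/M-1\|=O_{\mathbb P}(\sqrt{N/M})$. With $K$ as in (3.2),
$$
\|\widetilde K-K\|=O_{\mathbb P}(\sqrt{N/M})=o_{\mathbb P}(N^{-2/3}).
$$
Propositions S.5 and S.7 now yield
$$
\mathbb P(\widetilde\varepsilon_k\ge E)=\mathbb P(\lambda_k(\widetilde K)\le0)+o(1)\to F_k(x).
$$
In particular, $\widetilde\varepsilon_1$ and $\widetilde\varepsilon_k$ are of order $N/M$. By Lemma S.4,
$$
\varepsilon_k/\widetilde\varepsilon_k=1+O_{\mathbb P}(\sqrt{N/M})=1+o_{\mathbb P}(N^{-2/3}).
$$
The same limit therefore holds for $\varepsilon_k$. ∎

To pass to other ensembles, we fix $N$ and use the following lemma.

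**Lemma S.8.** *For each $M$, let $D=\operatorname{diag}(d_i)$ be a random real matrix, $O$ a random orthogonal matrix, and $J$ a random complex $N\times N$ matrix. Let $Z$ have $N$ rows and be independent of $(D,O)$. Assume the following as $M\to\infty$.*

1. *The process $\sum_i\delta_{d_i}$ converges in law to $\mathrm{Sine}_1$ with intensity $1/\pi$.*
2. *For large $L$, $\limsup_M\mathbb E|\sum_i(d_i-\mathrm iL)^{-1}-\mathrm i|\le C/L$.*
3. *The entries of $Z$ are i.i.d., with mean zero, variance one and bounded fourth moment. Either they are Gaussian, or $\max|O_{ij}|\to0$ in probability.*
4. *$J\to\mathrm i\kappa I_N$ in probability, for a constant $\kappa>0$.*

*Then the $k$ smallest singular values of $D+O^\top Z^\top JZO$ converge jointly in law. The limit is supported in $(0,\infty)^k$ and depends only on $N$, $k$ and $\kappa$.*

*Proof.* Let $\boldsymbol\xi_i$ be the columns of $ZO$. With probability tending to one, $D$ is invertible. Put $V=ZOD^{-1}$ and $T=\sum_i\boldsymbol\xi_i\boldsymbol\xi_i^\top/d_i$. The inverse of our matrix is
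$$
D^{-1}-V^\top(J^{-1}+T)^{-1}V. \tag{S.12}
$$
By assumption 4, with probability tending to one, $\|(J^{-1}+T')^{-1}\|\le2\kappa$ for every real symmetric $T'$.

We truncate (S.12) as follows. In $D^{-1}$ and $V$, set the columns with $|d_i|>L$ to zero. Replace $T$ by
$$
T_L=\sum_{|d_i|\le L}\Big(\frac{\boldsymbol\xi_i\boldsymbol\xi_i^\top}{d_i}-\frac{d_i}{d_i^2+L}I_N\Big).
$$
The errors are controlled by
$$
\Theta_L:=\sum_{|d_i|>L}d_i^{-2}\le\frac2L\operatorname{Im}\sum_i\frac1{d_i-\mathrm iL}.
$$
The change in $D^{-1}$ has norm at most $1/L$. Conditionally on $(D,O)$, the change in $V$ has mean squared Frobenius norm $N\Theta_L$. Each entry of $T-T_L$ has conditional variance at most $C\Theta_L$. The conditional mean of $T-T_L$ is the identity times
$$
\operatorname{Re}\sum_i\frac1{d_i-\mathrm i\sqrt L}+\sum_{|d_i|>L}\frac L{d_i(d_i^2+L)},
$$
and the last sum is at most $\Theta_L$ in absolute value.

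By assumption 2, all these errors tend to zero in probability as $M\to\infty$ and then $L\to\infty$. By assumptions 1 and 2, $\sum_id_i^{-2}$ and hence $\|V\|$ are tight. So the truncation error in (S.12) tends to zero in norm in the same sense.

Now fix $L$. By assumptions 1 and 3 and the Lindeberg central limit theorem, $\{(d_i,\boldsymbol\xi_i):|d_i|\le L\}$ converges in law to the restricted sine process with independent standard Gaussian marks. The singular values of the truncated matrix are continuous functions of this configuration and of $J$, provided no point lies at $0$ or $\pm L$. Their laws therefore have limits that do not depend on the ensemble.

By the truncation estimate, these limits are Cauchy in the Prokhorov metric as $L\to\infty$. Hence the $k$ largest singular values of (S.12) converge in law to a universal limit. They are bounded away from zero in probability, because the $k$-th smallest singular value of a rank $N$ perturbation of $D$ is at most the $(k+N)$-th smallest $|d_i|$. Taking reciprocals proves the lemma. ∎

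*Proof of Theorem 3.1.* Denote the limit law in Lemma S.8 by $\mathcal L_\kappa$.

Suppose first that $H$ is GOE or Lorentzian. Its eigenvectors are Haar distributed and independent of its eigenvalues. Hence $M\mathcal A$ has, in law, the singular values of
$$
D+\mathrm i\gamma Z^\top(ZZ^\top/M)^{-1}Z,
$$
where $D$ holds the eigenvalues of $MH$ and $Z$ is a Gaussian $N\times M$ matrix. The hypotheses of Lemma S.8 hold by Section S.1, and the limit is $\mathcal L_\gamma$.

Next let $H$ satisfy Assumption 2.1. Write $MH_{22}=ODO^\top$ and $Z=\sqrt MH_{12}$. By (2.1),
$$
O^\top(MA)O=D+O^\top Z^\top JZO,\qquad J=-(H_{11}+\mathrm i\gamma)^{-1}\to\frac{\mathrm i}\gamma I_N.
$$
Lemma S.2 applies to $\sqrt{M/n}\,H_{22}$, and $M/n\to1$. Thus $(M\widetilde\varepsilon_j)_{j\le k}$ converges in law to $\mathcal L_{1/\gamma}$. By Lemma S.4, so does $(M\varepsilon_j)_{j\le k}$.

The GOE is covered by both arguments, so $\mathcal L_\gamma=\mathcal L_{1/\gamma}$. The limit is therefore the same for all the ensembles, and it depends on $\gamma$ only through $\Gamma$. ∎

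*Proof of Theorem 3.2.* By Theorem 3.1, we can choose $M_N\ge N^3$ so large that, for Lorentzian $H$, the laws of $2M_N\varepsilon_k$ and $\mathcal E_k^{(N)}$ are within Lévy distance $1/N$. Theorem 3.4 applies along $(M_N,N)$. Since $2ME_g=e_*N$ and $2M\Delta_g=\sigma N^{1/3}$, the first assertion follows. The second follows from Theorem 3.1 and the continuity of $F_k$. ∎

## References

[1] J. Alt, L. Erdős, T. Krüger and D. Schröder. Correlated random matrices: band rigidity and edge universality. *Ann. Probab.* 48 (2020).

[2] C. W. J. Beenakker. Andreev billiards. *Lect. Notes Phys.* 667 (2005). arXiv:cond-mat/0406018.

[3] A. Bloemendal, A. Knowles, H.-T. Yau and J. Yin. On the principal components of sample covariance matrices. *Probab. Theory Related Fields* 164 (2016).

[4] P. Bourgade, L. Erdős, H.-T. Yau and J. Yin. Fixed energy universality for generalized Wigner matrices. *Comm. Pure Appl. Math.* 69 (2016).

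[5] P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for β-ensembles. *Comm. Math. Phys.* 390 (2022).

[6] P. W. Brouwer. Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads. *Phys. Rev. B* 51 (1995).

[7] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker. Quantum mechanical time-delay matrix in chaotic scattering. *Phys. Rev. Lett.* 78 (1997).

[8] X. Ding and F. Yang. Spiked separable covariance matrices and principal components. *Ann. Statist.* 49 (2021).

[9] X. Ding and F. Yang. Tracy–Widom distribution for heterogeneous Gram matrices with applications in signal detection. *IEEE Trans. Inform. Theory* 68 (2022). arXiv:2008.04166.

[10] Z. Fan and I. M. Johnstone. Tracy–Widom at each edge of real covariance and MANOVA estimators. *Ann. Appl. Probab.* 32 (2022).

[11] K. M. Frahm, P. W. Brouwer, J. A. Melsen and C. W. J. Beenakker. Effect of the coupling to a superconductor on the level statistics of a metal grain in a magnetic field. *Phys. Rev. Lett.* 76 (1996).

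[12] Y. Gordon. Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50 (1985).

[13] F. Götze, A. Naumov and A. Tikhomirov. Local semicircle law under moment conditions: the Stieltjes transform, rigidity, and delocalization. *Theory Probab. Appl.* 62 (2018).

[14] F. Götze, A. Naumov, A. Tikhomirov and D. Timushev. On the local semicircular law for Wigner ensembles. *Bernoulli* 24 (2018). arXiv:1602.03073.

[15] F. Haake, M. Kuś, H.-J. Sommers, H. Schomerus and K. Życzkowski. Secular determinants of random unitary matrices. *J. Phys. A* 29 (1996).

[16] A. Kormányos et al. Effective random matrix theory description of chaotic Andreev billiards. arXiv:cond-mat/0309306.

[17] J. Kuipers, D. Waltner, C. Petitjean, G. Berkolaiko and K. Richter. Semiclassical gaps in the density of states of chaotic Andreev billiards. arXiv:0907.2660.

[18] A. Lamacraft and B. D. Simons. Superconductors with magnetic impurities: instantons and sub-gap states. arXiv:cond-mat/0101080.

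[19] M. L. Mehta. *Random Matrices*, 3rd ed. Elsevier, 2004.

[20] P. Biane. On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46 (1997).

[21] J. A. Melsen, P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker. Induced superconductivity distinguishes chaotic from integrable billiards. *Europhys. Lett.* 35 (1996).

[22] P. M. Ostrovsky, M. A. Skvortsov and M. V. Feigel'man. Density of states below the Thouless gap in a mesoscopic SNS junction. *Phys. Rev. Lett.* 87 (2001).

[23] L. Pastur and M. Shcherbina. *Eigenvalue Distribution of Large Random Matrices*. American Mathematical Society, 2011.

[24] B. Valkó and B. Virág. Palm measures for Dirac operators and the Sine$_\beta$ process. *Stochastic Process. Appl.* 163 (2023).

[25] M. G. Vavilov, P. W. Brouwer, V. Ambegaokar and C. W. J. Beenakker. Universal gap fluctuations in the superconductor proximity effect. *Phys. Rev. Lett.* 86 (2001). arXiv:cond-mat/0006375.
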